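\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Hypotheses}[Lemma]{Hypotheses}

\begin{document}

\title{\bf Jordan cells of periodic loop models from the spin current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morin-Duchesne and Saint-Aubin proved that, at roots of unity and for suitable twists, the Hamiltonian and the transfer matrix of periodic loop models have a Jordan cell within a single sector, and they identified the Jordan partner. We give a short and elementary proof of the full statement. The main step is to differentiate the intertwiner with the XXZ chain with respect to the twist instead of the loop weight. The cell is then detected by a matrix element of the spin current, which is obtained from Euler's identity for homogeneous polynomials. Neither the representation theory of $U_q(sl_2)$ nor the determinant of the intertwiner is needed. The criterion of the same authors for cells between sectors is also recovered.

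\medskip
\noindent Keywords: periodic Temperley-Lieb algebra, loop models, XXZ Hamiltonian, spin current, Jordan structure.
\end{abstract}

\tableofcontents

\section{Introduction}

Gurarie \cite{Gurarie} traced the logarithms in conformal correlation functions to Jordan cells of the Virasoro generator $L_0$. On a lattice the role of $L_0$ is played by a Hamiltonian or a transfer matrix, and one may ask whether such cells are already present at finite size. For loop models, they were observed in small systems by Pearce, Rasmussen and Zuber \cite{PRZ} on the strip and by Pearce, Rasmussen and Villani \cite{PRV} on the cylinder.

General results are due to Morin-Duchesne and Saint-Aubin, for the strip in \cite{strip} and for the cylinder in \cite{MDSA}. On the cylinder there are cells of two kinds. Those between sectors with different numbers of defects are detected by a central element. Those within a sector are invisible to that element, and their construction \cite[theorem 5.5]{MDSA} is the hard part of the work. It has three ingredients. The root-of-unity symmetries of Deguchi, Fabricius and McCoy \cite{DFM} are extended to the twisted XXZ chain to produce states of zero energy. The singularity of an intertwiner between link and spin states is analysed using its determinant \cite{hom} and the decomposition of the chain under Lusztig's quantum group. Finally a matrix element of $\partial H/\partial q$ is evaluated through several nested recursions on $q$-binomials. We know of no other proof. Pinet and Saint-Aubin \cite{PSA} have since described the chain as a module over the periodic Temperley-Lieb algebra, and Hu, Gerken and Posske \cite{HGP} have used their morphisms to bound the degeneracy of the zero energy. The structure of a module does not, however, decide whether a given element acts diagonalizably on it.

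We keep the strategy of \cite{MDSA}, which is to differentiate the intertwining relation between two states of zero energy, and replace all three ingredients. The states have wave functions that factorize over the gaps between down spins, so that their energy can be read off. The singularity of the intertwiner follows from a triangular factorization. Most importantly, the derivative is taken in the twist $v$, even though the Jordan partner is defined by an expansion in $q$. The operator that appears is the spin current. Its matrix elements between our states are simple multiples of their overlaps, and the overlaps need not be computed.

Some of these tools have antecedents. The factorization refines the determinant formula of \cite{hom}, and its scalar factors appear, for one particular link state, in \cite[proposition A.1]{MDSA}. The linear forms it uses are a $q$-analogue of Bier's basis for inclusion matrices \cite{Bier}. Gap variables are familiar from the zero-range process \cite{EH}.

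Section \ref{sec:def} fixes the notation and states the two standard facts that we quote, \eqref{eq:T} and \eqref{eq:int}. Section \ref{sec:fact} factorizes the intertwiner and section \ref{sec:intra} proves the main result, theorem \ref{thm:intra}. For completeness, section \ref{sec:inter} treats the cells between sectors.

\section{The periodic Temperley-Lieb algebra and the XXZ chain}\label{sec:def}

The conventions are those of \cite{hom,MDSA}.

\subsection{Link states and the loop transfer matrix}

A \emph{link state} is a set of non-crossing curves on a half-infinite cylinder with $N$ sites on its boundary: $p$ \emph{arches} join sites pairwise and $d=N-2p$ \emph{defects} run to infinity. The $\binom Np$ link states with $d$ defects form a basis of the \emph{sector} $\tilde V_N^d$. An arch is written $(i,j)$ with $1\le i\le N$ and $i<j<i+N$, sites being read modulo $N$. The sites between $i$ and $j$ are paired among themselves by $h=(j-i-1)/2$ arches. The arch is \emph{inner} if $j\le N$ and is a \emph{boundary arch} otherwise.

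The periodic Temperley-Lieb algebra \cite{MS,GL} is generated by the rotations $\Omega^{\pm1}$ and the diagrams $e_1,\dots,e_N$, where $e_j$ joins the sites $j$ and $j+1$ on the top and on the bottom. It acts on link states by stacking. Contractible loops have weight $\beta=-q-q^{-1}$, with $q=-e^{i\lambda}$, and non-contractible ones have weight $\alpha$. In the representation $\omega_d$ on $\tilde V_N^d$, joining two defects gives zero, a defect moved $\Delta$ sites to the left gives a factor $v^\Delta$, and $\alpha=v^N+v^{-N}$.

Let $\mathsf L$ be the square tile that joins its top edge to its left one and its bottom edge to its right one, and let $\mathsf R$ be its mirror image. The transfer matrix $T_N(\nu)=T_N(\lambda,\nu)$ is a periodic row of $N$ tiles $\sin(\lambda-\nu)\,\mathsf L+\sin\nu\,\mathsf R$. With $\mathcal H=\sum_je_j$ the loop Hamiltonian, it satisfies \cite{PRV,hom}
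\begin{equation}\label{eq:T}
[T_N(\nu),T_N(\nu')]=0,\qquad
T_N(\nu)=\Omega\sin^{N-1}\!\lambda\,\big(\sin\lambda+\nu(\mathcal H-N\cos\lambda)\big)+O(\nu^2).
\end{equation}
As in \cite{strip}, we expand $T_N(\nu)=\sum_{|j|\le N}f_je^{-ij\nu}$. The $f_j$ commute, and so do their semisimple and nilpotent parts in any finite-dimensional representation. If $\mathcal N_j$ is the nilpotent part of $f_j$, that of $T_N(\nu)$ is therefore the trigonometric polynomial
\begin{equation}\label{eq:nil}
\mathcal N(\nu)=\sum_{|j|\le N}\mathcal N_je^{-ij\nu}.
\end{equation}
Values of $\nu$ are always counted modulo $2\pi$.

\subsection{The XXZ Hamiltonian and the intertwiner}

In the spin representation $\tau$ on $(\mathbb C^2)^{\otimes N}$, the rotation $\Omega$ is the left translation times $v^{\sum_j\sigma^z_j}$. The generator $e_j$ acts on the spins $j$ and $j+1$. It annihilates $|{++}\rangle$ and $|{--}\rangle$ and has the matrix $\left(\begin{smallmatrix}-q&v^2\\v^{-2}&-q^{-1}\end{smallmatrix}\right)$ on $|{+-}\rangle,|{-+}\rangle$. The XXZ Hamiltonian is thus
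\begin{equation}\label{eq:H}
H=\tau(\mathcal H)=H_++H_--(q+q^{-1})D,\qquad H_\pm=v^{\pm2}\sum_{j=1}^N\sigma_j^\pm\sigma_{j+1}^\mp,
\end{equation}
where $D$ counts the down spins followed by an up spin. It is hermitian if $|q|=|v|=1$.

Let $|0\rangle$ be the state with all spins up and $u=(-q)^{1/2}$. The map $I=I_N^d$ from $\tilde V_N^d$ to the space with $p$ down spins is defined on link states by
\begin{equation}\label{eq:I}
Iw=\prod_{(i,j)\in w}\big(u\,v^{j-i}\sigma_j^-+u^{-1}v^{i-j}\sigma_i^-\big)|0\rangle .
\end{equation}
Its matrix is square. It intertwines $\omega_d$ and $\tau$ \cite{hom}, so that, with $\mathcal H$ standing for $\omega_d(\mathcal H)$,
\begin{equation}\label{eq:int}
I\mathcal H=HI\qquad\text{for all }q,v\in\mathbb C^\times.
\end{equation}

\subsection{The divided powers}

The Jordan partner of \cite{MDSA} is expressed in terms of the operators
\[
S^+=\sum_{l=1}^Nv^{N+1-2l}q^{\Sigma_l}\sigma_l^+,\qquad
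T^-=\sum_{l=1}^Nv^{2l-N-1}q^{-\Sigma_l}\sigma_l^-,\qquad
\Sigma_l=\tfrac12\sum_{j>l}\sigma_j^z-\tfrac12\sum_{j<l}\sigma_j^z,
\]
and of their divided powers $S^{+(r)}=(S^+)^r/[r]!$ and $T^{-(r)}=(T^-)^r/[r]!$, where $[r]=(q^r-q^{-r})/(q-q^{-1})$. They are simplest in a rescaled basis. Set $z=qv^2$ and $y_j=z^j\sigma_j^-$, so that $y_{j+N}=z^Ny_j$. For disjoint subsets $J,K$ of $\{1,\dots,N\}$, let
\[
|J\rangle=\prod_{j\in J}y_j|0\rangle,\qquad \epsilon(K,J)=\sum_{l\in K}\sum_{j\in J}\operatorname{sgn}(l-j).
\]
The dual basis is denoted $\langle J|$. The $|J\rangle$ are orthonormal when $|z|=1$.

For $l\notin J$, the operator $\Sigma_l$ takes the value $\frac{N+1}2-l+\epsilon(l,J)$ on $|J\rangle$ and on $|J\cup\{l\}\rangle$. Hence $S^+$ removes $l$ from $J\cup\{l\}$ with weight $\kappa q^{\epsilon(l,J)}$, where $\kappa=(vq^{1/2})^{N+1}$, and $T^-$ adds it with the inverse weight. \emph{We drop the constants $\kappa^{\pm1}$ from now on.} This only rescales the vector $|\chi\rangle$ of theorem \ref{thm:intra}. The sum over the orders in which $r$ given sites are removed or added produces a factor $[r]!$, and so
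\begin{equation}\label{eq:div}
S^{+(r)}|X\rangle=\sum_{K\subset X,\ |K|=r}q^{\epsilon(K,X\setminus K)}|X\setminus K\rangle,\qquad
T^{-(r)}|0\rangle=\sum_{|X|=r}|X\rangle .
\end{equation}
These expressions make sense at roots of unity. In the same notation, $Iw$ is a non-zero monomial in $u^{\pm1}$ and $v^{\pm1}$ times
\begin{equation}\label{eq:w}
|w\rangle=\prod_{(i,j)\in w}\big(y_i-q^{-2h}y_j\big)|0\rangle,\qquad 2h=j-i-1 .
\end{equation}
Each term of $|w\rangle$ chooses one end of every arch.

\section{A triangular factorization of the intertwiner}\label{sec:fact}

Let $r_w$ be the number of boundary arches of a link state $w\in\tilde V_N^d$ and $J_w$ the set of left ends of its inner arches. The set $J_w$ determines $w$. Indeed, read from right to left, each of its elements is joined to the nearest unused site on its right, and the boundary arches then join the $r_w$ leftmost remaining sites to the $r_w$ rightmost ones. Let $L$ be the square matrix whose rows are the linear forms $\langle J_w|S^{+(r_w)}$, and $C$ the diagonal matrix with entries $c_{r_w}$, where
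\begin{equation}\label{eq:c}
c_r=\prod_{j=1}^r\big(1-v^{-2N}q^{-d-2j}\big).
\end{equation}

\begin{Proposition}\label{prop:fact}
There is a triangular matrix $U$, whose entries are Laurent polynomials in $u,v$ and whose diagonal entries are non-zero monomials, such that $LI=CU$. In particular $I^{-1}=U^{-1}C^{-1}L$ wherever $c_p\ne0$.
\end{Proposition}

\begin{proof}
Fix $w$ and call \emph{legs} the ends $j-N$ and $i$ of its boundary arches $(i,j)$. Let $m$ be the largest of the $j-N$, or $0$ if $r_w=0$. The boundary arches are nested, so each has one leg $\le m$ and one leg $>m$. No inner arch covers a leg. Write $S^+=A+B$, where $A$ removes a site $\le m$ and $B$ a site $>m$. Exchanging two removals gives $BA=q^{-2}AB$.

We first compare $A|w\rangle$ and $B|w\rangle$. Take an arch $(i,j)$ and a set $J$ made of one end of each of the other $p-1$ arches. The state $|J\rangle$ arises in $S^+|w\rangle$ by removing either end of $(i,j)$. For an inner arch, $\epsilon(j,J)=\epsilon(i,J)+2h$, and by \eqref{eq:w} the two contributions cancel, within $A$ or within $B$. For a boundary arch, $B$ contributes $q^{\epsilon(i,J)}$ and $A$ contributes $-z^Nq^{-2h+\epsilon(j-N,J)}$, where $\epsilon(i,J)=\epsilon(j-N,J)+2(p-1-h)$. Their ratio does not depend on the arch, and
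\[
B|w\rangle=-z^{-N}q^{2p-2}A|w\rangle=-v^{-2N}q^{-d-2}A|w\rangle .
\]
It follows that $S^+A^{r-1}|w\rangle=(1-v^{-2N}q^{-d-2r})A^r|w\rangle$, and by induction
\[
S^{+(r)}|w\rangle=c_r\,A^{(r)}|w\rangle ,
\]
where $A^{(r)}=A^r/[r]!$ is given by \eqref{eq:div} with $K\subset\{1,\dots,m\}$. Thus $LI=CU$, with $U_{w',w}$ a non-zero monomial times $\langle J_{w'}|A^{(r_{w'})}|w\rangle$.

To see that $U$ is triangular, let $Q$ be the product of the factors of \eqref{eq:w} that belong to inner arches. Let $A$ act on $Q|X\rangle$, with $X$ a set of legs. The removals of the two ends of an inner arch cancel as above, and the weight for removing a leg is the same in all terms of $Q$. So $A$ only removes legs and leaves $Q$ intact. Therefore $A^{(r)}|w\rangle$ is zero for $r>r_w$. For $r=r_w$ it is a non-zero monomial times $Q|0\rangle$, since only the choice of all legs $\le m$ contributes. Finally $\langle J_{w'}|Q|0\rangle$ equals $1$ for $w'=w$, and otherwise vanishes unless the sum of the elements of $J_{w'}$ exceeds that of $J_w$. It suffices to order the link states by increasing $r_w$, and then by decreasing sum.
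\end{proof}

\section{Jordan blocks within sectors}\label{sec:intra}

{\it In this section the algebra acts on link states through $\omega_d$. Unless a parameter is explicitly varied, $(q,v)$ is a point $(q_c,v_c)$ subject to the hypotheses below, which are those of \cite{MDSA}. The values of $I$, $H$ and $\mathcal H$ at this point are written $I_0$, $H_0$ and $\mathcal H_0$.}

\begin{Hypotheses}\label{hyp}
There are integers $P\ge2$ and $0\le k<P$ such that (i) $q_c^2$ is a primitive $P$-th root of unity, (ii) $(q_cv_c^2)^N=q_c^{2k}$, (iii) $d=N-2P$ and (iv) $N\ge2P+k$.
\end{Hypotheses}

\noindent Both $q_c$ and $v_c$ are then on the unit circle and $H_0$ is hermitian.

\subsection{The states of zero energy and their current}

For $n\equiv k \pmod P$, consider the state with $P$ down spins
\begin{equation}\label{eq:xi}
|\xi_n\rangle=S^{+(n)}T^{-(P+n)}|0\rangle=\sum_{|J|=P}\ \sum_{|K|=n,\ K\cap J=\emptyset}q^{\epsilon(K,J)}|J\rangle ,
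\end{equation}
and let $\langle\xi_n|$ be its adjoint. Label the down spins of a configuration by integers $j_1<\dots<j_P<j_{P+1}=j_1+N$, read modulo $N$, and let $g_a=j_{a+1}-j_a-1$ be the \emph{gaps}. The quantities $\theta_a=q^{2a-P}$ and $b_a=1+t\theta_a$ depend only on $a$ modulo $P$. With $[t^n]$ denoting the coefficient of $t^n$, the component of $|\xi_n\rangle$ along $\sigma^-_{j_1}\cdots\sigma^-_{j_P}|0\rangle$ is
\begin{equation}\label{eq:gap}
z^{j_1+\dots+j_P}\ [t^n]\ b_1^{g_1}\cdots b_P^{g_P}.
\end{equation}
For labels in $\{1,\dots,N\}$ this restates \eqref{eq:xi}, because $q^{\epsilon(l,J)}=\theta_a$ for every site $l$ in the gap $a$. It holds for all other labellings too. Indeed, replacing $(j_1,\dots,j_P)$ by $(j_2,\dots,j_{P+1})$ brings a factor $z^N=q^{2k}$ and changes $t$ into $q^{-2}t$, which brings the inverse factor $q^{-2n}$.

\begin{Lemma}\label{lem:current}
For $m\equiv n\equiv k\pmod P$, we have $H_0|\xi_n\rangle=0$ and
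\begin{equation}\label{eq:current}
\langle\xi_m|(H_+-H_-)|\xi_n\rangle=(q^{-1}-q)\,\frac{P(N-P-m-n)}{N-1}\,\langle\xi_m|\xi_n\rangle .
\end{equation}
\end{Lemma}

\begin{proof}
A configuration is reached by $H_+$ from those in which one $j_{a+1}$ is lowered by one, and by $H_-$ from those in which one $j_a$ is raised by one. Both require $g_a>0$. The components of $H_\pm|\xi_n\rangle$ and $D|\xi_n\rangle$ are therefore obtained by inserting in \eqref{eq:gap}, after $[t^n]$, the factors
\[
\sum_{a:\,g_a>0}q^{\mp1}\frac{b_{a\pm1}}{b_a}\qquad\text{and}\qquad\sum_{a:\,g_a>0}1 .
\]
Now
\[
q^{-1}b_{a+1}+qb_{a-1}=(q+q^{-1})b_a,\qquad q^{-1}b_{a+1}-qb_{a-1}=(q^{-1}-q)(1-t\theta_a).
\]
By \eqref{eq:H}, the first identity gives $H_0|\xi_n\rangle=0$.

Each configuration has $P$ labellings with $1\le j_1\le N$, and such a labelling amounts to a free choice of $j_1$ and of gaps with sum $N-P$. An inner product is thus $N/P$ times a sum over the gaps. Set
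\[
\eta_a=(1+s\theta_a^{-1})(1+t\theta_a),\qquad Z_r=\sum_{g_1+\dots+g_P=r}\eta_1^{g_1}\cdots\eta_P^{g_P}.
\]
The second identity and $\sum_a\theta_a^{\pm1}=0$ give
\begin{align*}
\langle\xi_m|\xi_n\rangle&=\tfrac NP\,[s^mt^n]\,Z_{N-P},\\
\langle\xi_m|(H_+-H_-)|\xi_n\rangle&=\tfrac NP(q^{-1}-q)\,[s^mt^n]\sum_{a=1}^P(1+s\theta_a^{-1})(1-t\theta_a)\,Z_{N-P-1}\\
&=N(q^{-1}-q)\,[s^mt^n]\,(1-st)Z_{N-P-1}.
\end{align*}
The polynomial $Z_r$ is homogeneous of degree $r$ in the $\eta_a$, and $(1-s\partial_s-t\partial_t)\eta_a=1-st$ for every $a$. By Euler's identity,
\[
(r-s\partial_s-t\partial_t)Z_r=(1-st)\sum_a\frac{\partial Z_r}{\partial\eta_a}=(r+P-1)(1-st)Z_{r-1},
\]
since a monomial of degree $r-1$ appears $\sum_a(g_a+1)=r+P-1$ times in the middle sum. The coefficient of $s^mt^n$ for $r=N-P$ yields \eqref{eq:current}.
\end{proof}

\subsection{The image of $I_0$}

\begin{Lemma}\label{lem:left}
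The state $|\xi_k\rangle$ is orthogonal to the image of $I_0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:gap}, a translation multiplies $|\xi_k\rangle$ by a phase, and by \eqref{eq:I}, rotating $w$ translates $Iw$. We may thus rotate $w$ until an outermost arch starts at site $1$, and assume that all its arches are inner. We show that each set $K$ in \eqref{eq:xi} contributes zero to $\langle\xi_k|w\rangle$.

If $K$ contains both ends of an arch, no term of $|w\rangle$ avoids $K$. Otherwise, since $k<P$, some arches have no end in $K$. Let $(i,j)$ be a shortest one. Each of the $h$ arches beneath it has exactly one end in $K$. Replacing $i$ by $j$ in $J$ therefore multiplies $q^{-\epsilon(K,J)}$ by $q^{2h}$. It multiplies $\langle J|w\rangle$ by $-q^{-2h}$, so the terms cancel in pairs.
\end{proof}

Following \cite{MDSA}, where $|\xi_k\rangle$ and $|\xi_{P+k}\rangle$ are called $|\nu_1\rangle$ and $|\nu_2\rangle$, we define
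\begin{equation}\label{eq:chi}
|\chi\rangle=x_1|\xi_k\rangle-x_2|\xi_{P+k}\rangle,\qquad x_1=\langle0|S^{+(P)}|\xi_{P+k}\rangle,\qquad x_2=\langle0|S^{+(P)}|\xi_k\rangle .
\end{equation}

\begin{Lemma}\label{lem:pole}
The numbers $x_1$ and $x_2$ are non-zero. The inverse of $I$ has a simple pole at $q_c$,
\begin{equation}\label{eq:M}
I(q,v_c)^{-1}=(q-q_c)^{-1}M_0+M_1+O(q-q_c),
\end{equation}
and $I_0M_1|\chi\rangle=|\chi\rangle$.
\end{Lemma}

\begin{proof}
The definition of the divided powers gives
\[
S^{+(r)}|\xi_n\rangle=\Big(\lim_{q\to q_c}\prod_{i=1}^r\frac{[n+i]}{[i]}\Big)\,S^{+(n+r)}T^{-(P+n)}|0\rangle .
\]
For $i>0$, the $q$-number $[i]$ has a simple zero at $q_c$ if $P$ divides $i$, and no zero there otherwise. For $r=P$ the limit is thus non-zero, while $\langle0|S^{+(P+n)}T^{-(P+n)}|0\rangle=\binom N{P+n}$ by \eqref{eq:div}. With hypothesis (iv), this shows that $x_1,x_2\ne0$, and in particular that $|\xi_k\rangle\neq0$. For $P-k\le r<P$ the limit is zero, because of the factor $[n+P-k]$. Since $S^{+(P)}|\chi\rangle=0$ by the choice of $x_1$ and $x_2$, we obtain
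\begin{equation}\label{eq:kill}
S^{+(r)}|\chi\rangle=0\qquad\text{for }P-k\le r\le P.
\end{equation}

Now let $q$ vary, with $v=v_c$ and $|\chi\rangle$ fixed. The $j$-th factor of \eqref{eq:c} equals $1-q_c^{-2(k+j)}$ at $q_c$. For $1\le j\le P$ it vanishes only if $j=P-k$, and the zero is simple because $d+2j>0$. So $I^{-1}=U^{-1}C^{-1}L$ has at most a simple pole, and it does have one since $I_0$ is singular by lemma \ref{lem:left}. The singular entries of $C^{-1}$ are those with $r_w\ge P-k$, and by \eqref{eq:kill} the corresponding entries of $L|\chi\rangle$ vanish at $q_c$. Hence $I^{-1}|\chi\rangle$ is regular at $q_c$, with value $M_1|\chi\rangle$. The last claim is the limit of $I\,I^{-1}|\chi\rangle=|\chi\rangle$.
\end{proof}

\subsection{The Jordan cell}

\begin{Theorem}[{\cite[theorem 5.5]{MDSA}}]\label{thm:intra}
Under hypotheses \ref{hyp}, let $|\chi\rangle$ and $M_1$ be given by \eqref{eq:chi} and \eqref{eq:M}, and let $v_0$ be the component of $M_1|\chi\rangle$ in the generalized eigenspace of $\mathcal H_0$ for the eigenvalue $0$. Then $\mathcal H_0v_0\ne0$ and $\mathcal H_0^2v_0=0$, and these vectors $v_0$ and $\mathcal H_0v_0$ form a Jordan cell of size $2$. Moreover $\omega_d(T_N(\lambda,\nu))$, with $q_c=-e^{i\lambda}$, has a non-trivial Jordan cell for all but finitely many $\nu$.
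\end{Theorem}

\begin{proof}
Because $H_0$ is diagonalizable, $I_0$ maps each generalized eigenspace $V_\mu$ of $\mathcal H_0$ into $\ker(H_0-\mu)$. The vector $I_0M_1|\chi\rangle=|\chi\rangle$ has zero energy, so $I_0v_0=|\chi\rangle$.

Fix $q=q_c$ and let a dot denote $\frac v2\partial_v$ at $v_c$. Then $\dot H=H_+-H_-$, and \eqref{eq:int} gives
\[
\dot I\,\mathcal H_0+I_0\dot{\mathcal H}=(H_+-H_-)I_0+H_0\dot I .
\]
Apply this to $v_0$ and pair with $\langle\xi_k|$, which annihilates both $I_0$ and $H_0$. What remains is
\[
\langle\xi_k|\dot I\,\mathcal H_0v_0=\langle\xi_k|(H_+-H_-)|\chi\rangle .
\]
Moreover $\langle\xi_k|\chi\rangle=\langle\xi_k|I_0v_0=0$, that is, $x_2\langle\xi_k|\xi_{P+k}\rangle=x_1\langle\xi_k|\xi_k\rangle$. Equation \eqref{eq:current}, for $n=k$ and $n=P+k$, then gives
\begin{equation}\label{eq:final}
\langle\xi_k|\dot I\,\mathcal H_0v_0=(q_c^{-1}-q_c)\,\frac{P^2}{N-1}\,x_1\,\langle\xi_k|\xi_k\rangle\ne0 .
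\end{equation}
Thus $\mathcal H_0v_0\ne0$.

We next show that no cell of $\mathcal H_0$ is larger than $2$. Let $I_1$ be the derivative of $I(q,v_c)$ at $q_c$. The constant term of $I^{-1}I=id$ and the residue of $\mathcal HI^{-1}=I^{-1}H$ are
\[
M_0I_1+M_1I_0=id,\qquad\mathcal H_0M_0=M_0H_0 .
\]
By the first, $\ker I_0\subset\operatorname{im}M_0$, and by the second, $\mathcal H_0$ is diagonalizable on $\operatorname{im}M_0$. Since $(\mathcal H_0-\mu)V_\mu\subset V_\mu\cap\ker I_0$, it follows that $(\mathcal H_0-\mu)^2V_\mu=0$.

Finally $\sin\lambda\ne0$ because $P\ge2$. If all the $\mathcal N_j$ were zero, the $f_j$ would be simultaneously diagonalizable, and $\mathcal H_0$ would be diagonalizable by \eqref{eq:T}. So the trigonometric polynomial \eqref{eq:nil} is non-zero and vanishes for finitely many $\nu$ only.
\end{proof}

The smallest example has $N=4$, $d=0$ and $(q_c,v_c)=(i,1)$, so that $P=2$ and $k=0$. The state $|\xi_0\rangle$ is the sum of the six $|J\rangle$. The components of $|\xi_2\rangle$ are $1$ on the four pairs of neighbouring sites and $-1$ on the two other pairs. Then $x_1=2$, $x_2=6$, and the components of $|\chi\rangle$ are $-4$ and $8$. One checks that $\langle\xi_0|\chi\rangle=0$ and $\langle\xi_0|(H_+-H_-)|\chi\rangle=16(q_c^{-1}-q_c)$, in agreement with \eqref{eq:final}.

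\section{Jordan blocks between sectors}\label{sec:inter}

{\it This section does not depend on the previous one. The algebra now acts on $\bigoplus_d\tilde V_N^d$ through the representation $\rho$, in which $\alpha$ is free, there is no twist, and two joined defects are erased with weight $1$. We set $\Lambda=\pi-\lambda=\pi a/b$, with $a$ and $b>0$ coprime, and $q^{1/2}=\exp(-i\Lambda/2)$.}

\medskip

Let $F_N$ be the periodic row of $N$ tiles $q^{1/2}\mathsf L+q^{-1/2}\mathsf R$. It is a non-zero multiple of $f_N$. Set $\gamma_e=2\cos(e\Lambda/2)$ for $e>0$ and $\gamma_0=\alpha$. Since $\rho$ never increases the number of defects, it acts on the subquotient $\tilde V_{[d',d]}$ made of the sectors $d'\le e\le d$. We say that an operator on it \emph{ties} $d$ and $d'$ if one of its Jordan chains starts from a vector with a non-zero component in $\tilde V_N^d$ and ends in $\tilde V_N^{d'}$. The next statement gathers theorem 3.2 and corollary 3.9 of \cite{MDSA}. For the existence of the cells, the proof is a condensed form of the original one.

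\begin{Theorem}
(a) Let $d'<d$ be two sectors and $n$ the number of sectors $e\in[d',d]$ with $\gamma_e=\gamma_d$. Assume one of the following:
\begin{itemize}
\item[(i)] $d'>0$, $a$ is odd, $N$ is even and $d'\equiv\pm d \pmod{4b}$, in which case the $n$ sectors are those with $e\equiv\pm d\pmod{4b}$;
\item[(ii)] $d'>0$, $a$ is even, $d-d'<2b$ and $\frac12(d+d')\equiv Nb\pmod{2b}$, in which case $n=2$;
\item[(iii)] $d'=0$, $\alpha=\gamma_d$, and either $a$ is odd or $d<b$.
\end{itemize}
Then, on $\tilde V_{[d',d]}$, $F_N$ has a cell of size $n$ and ties $d$ and $d'$. For all but finitely many $\nu$, $T_N(\nu)$ has a cell of size at least $n$, and it ties $d$ and $d'$ if it is diagonalizable on each of the $n$ sectors other than $d'$.

(b) If $a$ and $N$ are odd, $\rho(F_N)$ and $\rho(T_N(\nu))$ are diagonalizable.
\end{Theorem}

\begin{proof}
(a) Under an arch between neighbours, the tiles $\mathsf{LL}$, $\mathsf{RR}$ and $\mathsf{RL}$ of $F_N$ give the same connections, with total weight $q+q^{-1}+\beta=0$. The remaining pair $\mathsf{LR}$ reproduces the arch and lets the horizontal strand through. By iteration, $F_N$ keeps all the arches of a link state and acts as $F_e$ on its $e$ defects, or as $\alpha$ if $e=0$. The rows $\mathsf L^e$ and $\mathsf R^e$ contribute the diagonal term $\gamma_e$. Any other row creates an arch between consecutive defects for each cyclic occurrence of $\mathsf{LR}$, and never two nested new arches.

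Let $\phi_e$ be the coordinate along the link state with $e$ defects and only boundary arches. Apart from that state itself, only the one with $e+2$ defects and only boundary arches can produce it, through the rows $\mathsf R^j\mathsf L^{e+2-j}$ with $1\le j\le e+1$. Hence
\[
\phi_eF_N=\gamma_e\phi_e+\delta_{e+2}\phi_{e+2},\qquad\delta_e=\sum_{j=1}^{e-1}q^{e/2-j}.
\]
If $\delta_e\ne0$ for all sectors $d'<e\le d$, this bidiagonal matrix has a single Jordan cell for each eigenvalue, and $F_N$ has a cell of size at least $n$ for $\gamma_d$.

Now $\delta_e=0$ requires that $2b$ divide $(e-1)a$. This is impossible in cases (i) and (iii). In case (ii), $b$ is odd and the only multiple of $b$ between $d'$ and $d$ is $\frac12(d+d')$. It has the parity of $N$, so it differs from $e-1$. The descriptions of the $n$ sectors follow because, for $e>0$, $\gamma_e=\gamma_d$ if and only if $4b$ divides $(e+d)a$ or $(e-d)a$.

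The generalized eigenspace $G$ of $F_N$ for $\gamma_d$ is filtered by the number of defects, with the $n$ sectors as successive quotients. The operator $F_N-\gamma_d$ vanishes on each quotient, so the cell has size exactly $n$ and ties $d$ and $d'$. Choose a joint generalized eigenspace $G'\subset G$ of the $f_j$ on which $\mathcal N_N^{\,n-1}\ne0$. It contains vectors with a non-zero component in $\tilde V_N^d$. On $G'$, the top coefficient of $\mathcal N(\nu)^{n-1}$ is non-zero, so $\mathcal N(\nu)^{n-1}\neq0$ there for all but finitely many $\nu$. Under the diagonalizability assumption, $\mathcal N(\nu)$ vanishes on every quotient except possibly the lowest, and $\mathcal N(\nu)^{n-1}G\subset\tilde V_N^{d'}$. A generic vector of $G'$ then starts the required chain.

(b) Here no odd power of $q$ equals $1$. In particular $u+u^{-1}\ne0$ and, by proposition \ref{prop:fact}, every $I_N^d$ is invertible at $v=1$. Define $\Phi w$ by \eqref{eq:I} at $v=1$, but with the vector $(u+u^{-1})^{-1/2}(|+\rangle+|-\rangle)$ on each defect instead of $|+\rangle$. (A map of this kind is used on the strip in \cite{MDJ}.) The component of $\Phi w$ with the fewest down spins is a non-zero multiple of $I_N^dw$, so $\Phi$ is injective.

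The map $\Phi$ commutes with rotations. The operator $\tau(e_j)$ contracts the spins $j,j+1$ with $u\langle{+-}|+u^{-1}\langle{-+}|$ and inserts the vector of an arch. The contraction gives $\beta$ on the arch $(j,j+1)$ and $1$ on two defects. In the remaining cases an arch ends at $j$ or starts at $j+1$, and the contraction carries the other spin to the far end of this arch with weight $1$. These are the rules of $\rho$, so $\Phi$ embeds $\rho$ in $\tau$.

At $v=1$, $\tau(T_N(\nu))$ is the six-vertex transfer matrix with weights $\sin(\lambda-\nu)$, $\sin\nu$ and $\sin\lambda$ \cite{BKW}. Transposition exchanges the first two weights, so its adjoint is $\tau(T_N(\lambda-\bar\nu))$. By \eqref{eq:T} it is normal. Hence $\rho(T_N(\nu))$ is diagonalizable for all $\nu$, and so is $\rho(F_N)$ by \eqref{eq:nil}.
\end{proof}

\section{Concluding remarks}

The proof of theorem \ref{thm:intra} gives a simple reason for the cell. The states $|\xi_k\rangle$ and $|\xi_{P+k}\rangle$ have the same energy, but the ratio of current to overlap in \eqref{eq:current} distinguishes them. The combination $|\chi\rangle$ that lies in the image of $I_0$ is therefore coupled by the current to a state orthogonal to this image. This could not happen if $|\chi\rangle$ were the image of a null vector of $\mathcal H_0$.

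The cells of higher rank found numerically in \cite{MDSA} are not addressed here. Proposition \ref{prop:fact} holds in every sector and controls the higher poles of $I^{-1}$ that occur there. What is missing is an analogue of \eqref{eq:current} for more than $P$ down spins.

\end{document}
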